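\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\rwkl}{\mathsf{RWKL}}
\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\srt}{\mathsf{SRT}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Zt}{\mathbb{Z}_2}
\newcommand{\uh}{{\upharpoonright}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\SU}{SU}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Ramsey-type weak K\"onig's lemma\\ has no universal instance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
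A computable instance of a problem is universal if each of its solutions computes a solution to every computable instance. Weak K\"onig's lemma has a universal instance, whereas Ramsey's theorem for pairs has none. Patey asked whether their common consequence, the Ramsey-type weak K\"onig's lemma ($\rwkl$), has one. He also asked whether an instance of the pigeonhole principle, or a computable instance of Ramsey's theorem for pairs, can play this role. We answer both questions negatively. The proof combines a priority construction of a graph labelled by a power of $\SU(3)$ with a theorem lifting involutions of $\SU(3)$ to symmetries of tuples of ultrafilters.
\end{abstract}

\section{Introduction}

Some theorems have a hardest computable instance, and their computational strength can be read off this one instance. For weak K\"onig's lemma ($\wkl$), it is the tree of completions of Peano arithmetic. We show that the Ramsey-type version of $\wkl$ has no such instance. In fact, no finite coloring of the integers, however complicated, forces its infinite homogeneous sets to solve all computable instances of this principle.

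\subsection{Ramsey-type compactness}

Ramsey's theorem $\rt^m_k$ says that every $k$-coloring of the $m$-element subsets of $\omega$ has an infinite homogeneous set. Although $\rt^2_2$ does not imply $\wkl$~\cite{Liu}, it implies the following fragment, isolated by Flood~\cite{Flood}.

\begin{definition}[Ramsey-type weak K\"onig's lemma]
A set $H$ is \emph{homogeneous} for a tree $T\subseteq 2^{<\omega}$ if $T$ contains arbitrarily long strings $\sigma$ which are constant on $H\cap[0,|\sigma|)$. An instance of $\rwkl$ is an infinite binary tree, and a solution is an infinite set homogeneous for it.
\end{definition}

This principle follows from the stable Ramsey theorem $\srt^2_2$~\cite{Flood} and from the stable Erd\H{o}s--Moser theorem, and it is strictly stronger than the existence of diagonally non-computable functions~\cite{BPS,FT}. Bienvenu, Patey and Shafer~\cite{BPS} proved it equivalent to the Ramsey-type versions of satisfiability and of graph 3-coloring.

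\subsection{Universal instances}

\begin{definition}[Universal instance]
A set is \emph{$\mathsf P$-bounding} if it computes a solution to every computable instance of the problem $\mathsf P$. A computable instance of $\mathsf P$ is \emph{universal} if all its solutions are $\mathsf P$-bounding.
\end{definition}

Mileti~\cite{Mileti} proved that $\rt^2_2$ and $\srt^2_2$ have no universal instance, and Patey~\cite{PateyBounding} extended this to many of their consequences. The Erd\H{o}s--Moser theorem and $\rwkl$ resisted these methods. The former was settled by Liu and Patey~\cite{LiuPatey}. For the latter, Patey asked two questions in~\cite[Section 3]{PateyOpen} and~\cite[Questions 18.9 and 18.10]{PateyThesis}.

\begin{question}\label{q1}
Is there a universal instance of $\rwkl$?
\end{question}

\begin{question}\label{q2}
Can an instance of $\rt^1_2$, or a computable instance of $\rt^2_2$, have only $\rwkl$-bounding solutions?
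\end{question}

The difficulty, as explained in~\cite{PateyOpen}, is that the known general methods for solving one instance of $\rwkl$ solve all computable instances at once. We answer both questions negatively (Corollary~\ref{cor:main}). The same construction shows that $\rwkl$ is not computably reducible to the thin set theorem for pairs (Theorem~\ref{thm:thin}).

We use Mathias forcing with reservoirs in a filter. Each integer is given a position in a compact group, and our trees color the integers according to their positions. The filter is chosen so symmetric that a functional which can output integers near one position can also output integers near all the points of a finite orbit, and no such orbit is monochromatic. Sections~\ref{sec:groups} and~\ref{sec:sym}, which involve no computability, provide the symmetry. Section~\ref{sec:main} applies it.

\subsection{Notation}

\emph{Groups}. Throughout, $G=\SU(3)$. An \emph{involution} is an element of order exactly~2. We give $G$ the distance of the operator norm and its powers the maximum distance; these are invariant under translations. The matrices with entries in $\mathbb Q(i)$ form a countable dense subgroup $\Gamma$ of $G$. A \emph{basic ball} in a power of $G$ has a rational radius and a center with coordinates in $\Gamma$. Given involutions $h_1,\dots,h_n\in G$ and $\varepsilon\in\Zt^n$, we write $h^\varepsilon=(h_1^{\varepsilon_1},\dots,h_n^{\varepsilon_n})$. Maps and translations act on tuples coordinatewise. Compact spaces are not assumed to be Hausdorff.

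\emph{Sets of integers}. Intervals are finite and non-empty. We write $E>x$ if all the members of the set or tuple $E$ exceed $x$, and similarly $E>F$. For finite $F$, the set $W_e^{X\oplus F}$ consists of the integers enumerated by the $e$th machine without querying $F$ beyond its maximum.

\section{Groups of endomorphisms}\label{sec:groups}

We attach a compact $T_1$ group to a compact space carrying countably many closed relations. The construction follows Hrushovski's core of a pattern space~\cite{Hrushovski}. Lemmas~\ref{lem:derived} and~\ref{lem:disjoint} adapt classical facts about the groups of minimal flows, due to Furstenberg~\cite{Furstenberg} and to Ellis, Glasner and Shapiro~\cite{EGS}. We include proofs, since our maps are not continuous. Fix $n\geq1$.

\begin{definition}[Compact structure]
A \emph{compact structure} consists of a non-empty compact Hausdorff space $Y$, a continuous map $\theta:Y\to G^n$, and countably many closed finitary relations on $Y$. An \emph{endomorphism} is a map $f:Y\to Y$, not necessarily continuous, which preserves each relation and satisfies $\theta(fy)=\pi(f)\theta(y)$ for some $\pi(f)\in G^n$ and all $y$. The structure is \emph{full} if every element of $G^n$ is of the form $\pi(f)$.
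\end{definition}

A \emph{positive formula} is built with $\wedge$, $\vee$ and $\exists$ from truth, falsity, equality, the given relations, and the relations $\theta(y)^{-1}\theta(y')\in K$ for $K$ a basic closed ball. There are countably many positive formulas, and they define closed sets. The endomorphisms are exactly the maps preserving all of them.

Fix a full compact structure. Its endomorphisms form a closed subsemigroup $\Sc$ of $Y^Y$, in which $f\mapsto ff'$ is continuous for each $f'$. The map $\pi:\Sc\to G^n$ is a continuous homomorphism. Every compact Hausdorff semigroup with this continuity property has an idempotent $u$ such that $u\Sc u$ is a group with identity $u$~\cite[Chapters 1 and 2]{HS}. Fix such a $u$, and put
\[
\Af=u\Sc u,\qquad J=u(Y).
\]
The group $\Af$ acts faithfully on $J$. Since $\pi(u)=1$, we have $\pi(\Af)=G^n$.

\begin{lemma}\label{lem:types}
Let $\bar x$ be a finite tuple in $J$.
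\begin{enumerate}
\item[(i)] For each $f\in\Sc$, the tuples $\bar x$ and $f\bar x$ satisfy the same positive formulas.
\item[(ii)] If a tuple $\bar y$ in $Y$ satisfies all the positive formulas true of $\bar x$, then $\bar y=f\bar x$ for some $f\in\Sc$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the inverse of $ufu$ in $\Af$ is an endomorphism sending $f\bar x$ to $\bar x$. For (ii), we need $f\in Y^Y$ with $f\bar x=\bar y$ satisfying the closed conditions $P(f\bar z)$, for all positive $P$ and all $\bar z$ such that $P(\bar z)$. Take finitely many of these conditions, and quantify existentially over the points which do not occur in $\bar x$. This gives a positive formula true of $\bar x$, hence of $\bar y$. So finitely many conditions can always be met, and Tychonoff's theorem applies.
\end{proof}

For a positive formula $P$ and finite tuples $\bar x,\bar z$ in $J$, put
\[
[P;\bar x,\bar z]=\{a\in\Af:P(a\bar x,\bar z)\}.
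\]
These sets are closed under finite unions and intersections. From now on, $\Af$ carries the topology having them as basic closed sets.

\begin{lemma}
The space $\Af$ is compact and $T_1$. Left translations, right translations, inversion and $\pi$ are continuous.
\end{lemma}
\begin{proof}
If a family of sets $[P;\bar x,\bar z]$ has the finite intersection property, then some $f\in\Sc$ satisfies all the conditions $P(f\bar x,\bar z)$, and $ufu$ belongs to every set of the family. Points are closed because equality is a positive formula. By Lemma~\ref{lem:types}(i),
\[
P(ba\bar x,\bar z)\iff P(a\bar x,b^{-1}\bar z),\qquad
P(a^{-1}\bar x,\bar z)\iff P(\bar x,a\bar z).
\]
This handles left translations and inversion; a right translation only changes $\bar x$. By fullness there is $x\in J$ with $\theta(x)=1$. Then $\pi(a)=\theta(x)^{-1}\theta(ax)$, so $\pi$ is continuous.
\end{proof}

Compactness implies that, for downward directed families of closed sets,
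\begin{equation}\label{eq:directed}
\Big(\bigcap_\alpha Z_\alpha\Big)\Big(\bigcap_\beta W_\beta\Big)=\bigcap_{\alpha,\beta}Z_\alpha W_\beta.
\end{equation}
Indeed, if $c$ belongs to the right side, the closed sets $Z_\alpha\cap cW_\beta^{-1}$ have a common point.

A subgroup of $\Af$ is \emph{large} if it is closed and contains the pointwise stabilizer of a finite tuple in $J$. Conjugates and finite intersections of large subgroups are large. A set or a function is \emph{$C$-bi-invariant} if it is invariant under left and right translations by the subgroup $C$.

\begin{lemma}[Products]\label{lem:products}
The product of two closed subsets of $\Af$ is closed. If $C$ is large and $B\supseteq C$ is a closed subgroup, then the topology formed by the $C$-bi-invariant open subsets of $B$ has a countable base.
\end{lemma}
\begin{proof}
Let $Z=[P;\bar x,\bar z]$ and $W=[Q;\bar y,\bar v]$. Then $c\in ZW$ if and only if some $a\in\Af$ satisfies $P(a\bar x,\bar z)$ and $Q(c\bar y,a\bar v)$. This implies that, for each positive $\Theta$ true of $(\bar x,\bar v)$,
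\[
(\exists\bar\xi,\bar\nu)\,[\Theta(\bar\xi,\bar\nu)\wedge P(\bar\xi,\bar z)\wedge Q(c\bar y,\bar\nu)].
\]
Conversely, if all these formulas hold, then they have a common witness by compactness of $Y$. By Lemma~\ref{lem:types}(ii) it is of the form $(f\bar x,f\bar v)$, and $a=ufu$ shows that $c\in ZW$. So $ZW$ is an intersection of sets of the form $[\Psi;\bar y,\bar z]$. The first assertion follows by~\eqref{eq:directed}.

Now let $C$ contain the stabilizer $A=[=;\bar x,\bar x]$, and let $Z$ be closed and $C$-bi-invariant. The computation above, applied on both sides, and~\eqref{eq:directed} show that $Z=AZA$ is the intersection of the sets $[\Psi;\bar x,\bar x]$ containing it. By~\eqref{eq:directed} again, $Z=CZC$ is an intersection of sets $C[\Psi;\bar x,\bar x]C$. These are countably many closed $C$-bi-invariant sets, and their complements in $B$ form the required base.
\end{proof}

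For a closed subgroup $B$, let $B'$ be the intersection of the closures of the neighborhoods of $1$ in $B$. It measures the failure of the Hausdorff property, and should not be confused with the commutator subgroup.

\begin{lemma}[Hausdorff quotient]\label{lem:derived}
Let $B$ be a closed subgroup of $\Af$.
\begin{enumerate}
\item[(i)] If $V$ is open in $B$, then $\overline V B'=\overline V$.
\item[(ii)] $B'$ is a closed subgroup, invariant under every automorphism of $B$ which is a homeomorphism.
\item[(iii)] $B/B'$ is a compact Hausdorff topological group, and every continuous map from $B$ to a Hausdorff space factors through it.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v\in V$ we have $B'\subseteq\overline{v^{-1}V}$. Thus $VB'\subseteq\overline V$, and (i) follows by continuity of right translations. Intersecting over the open neighborhoods of $1$ gives $B'B'\subseteq B'$. Every homeomorphism fixing $1$, in particular inversion, preserves $B'$. This proves (ii).

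If $b\notin B'$, choose an open $V\ni1$ with $b\notin\overline V$. The interior and the complement of $\overline V$ are unions of cosets of $B'$, and they separate $1$ from $b$. So $B/B'$ is compact Hausdorff with separately continuous multiplication. Such a group is a topological group by Ellis's theorem~\cite{Ellis}. Finally, by (i), two points of one coset have no disjoint neighborhoods.
\end{proof}

If $C\subseteq B$ then $C'\subseteq B'$. So the least closed subgroup containing all the closed subgroups $C$ with $C'=C$ has this property itself. We denote it by $D$. It is normal in $\Af$, and $D=D'\subseteq\ker\pi$.

\begin{lemma}[Factorization]\label{lem:disjoint}
Let $C_1,C_2\subseteq B$ be closed subgroups with $D\subseteq C_2$. If $B=C_1B'C_2$, then $B=C_1C_2$.
\end{lemma}
\begin{proof}
By~\eqref{eq:directed} and Zorn's lemma, there is a minimal closed normal subgroup $N$ of $B$ such that $B=C_1NC_2$. Then $N'$ is normal in $B$. Let $q$ be the quotient map from $B$ onto the space $\Xi$ of double cosets $C_1bN'C_2$. It is a closed map by Lemma~\ref{lem:products}, so it induces a closed continuous surjection $N/N'\to\Xi$. The image of a compact Hausdorff space under a closed continuous map is Hausdorff. By Lemma~\ref{lem:derived}(iii), $q$ is therefore constant on $B'$. As $B=C_1B'C_2$, the space $\Xi$ is a point, that is, $B=C_1N'C_2$. By minimality $N'=N$, so $N\subseteq D\subseteq C_2$.
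\end{proof}

\section{Symmetric tuples}\label{sec:sym}

In a full structure, every involution is induced by an endomorphism, but this endomorphism need not have a finite orbit. The following theorem gives a substitute for a finite orbit, provided that we may choose the involutions.

\begin{theorem}\label{thm:sym}
In every full compact structure, there are involutions $h_1,\dots,h_n\in G$ and points $(y_\varepsilon)_{\varepsilon\in\Zt^n}$ with $\theta(y_\varepsilon)=h^\varepsilon$ having the following property. Let $P$ and $Q$ be positive formulas such that some endomorphism sends every tuple satisfying $P$ to a tuple satisfying $Q$. If $(y_\varepsilon)_\varepsilon$ satisfies $P$, then $(y_{\varepsilon+\delta})_\varepsilon$ satisfies $Q$ for every $\delta\in\Zt^n$.
\end{theorem}

The choice of $G$ matters. With $\Zt$ in its place, the cyclic group of order~4 with its successor relation would be a counterexample. The next two lemmas are the properties of $\SU(3)$ that we use.

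\begin{lemma}[Splitting]\label{lem:split}
Let $\varphi$ be a continuous homomorphism from a compact Hausdorff group $K$ onto $G$. Then $\varphi$ maps some closed normal subgroup of $K$ isomorphically onto $G$.
\end{lemma}
\begin{proof}
Suppose first that $K$ is a Lie group. Its Lie algebra is reductive, so $\ker d\varphi$ has a complementary ideal $\mathfrak a\cong\mathfrak{su}(3)$. This ideal is unique: two complementary ideals $\mathfrak a,\mathfrak b$ commute with $\ker d\varphi$, so $\mathfrak a=[\mathfrak a,\mathfrak a]=[\mathfrak a,\mathfrak b]=[\mathfrak b,\mathfrak b]=\mathfrak b$. As $G$ is simply connected, $\varphi$ has a unique continuous homomorphic section with normal image. In general, by the Peter--Weyl theorem, $K$ is the inverse limit of its Lie quotients $K/N$ with $N\subseteq\ker\varphi$. Their sections are compatible by uniqueness, and define a section $G\to K$ with normal image.
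\end{proof}

\begin{lemma}[Covering]\label{lem:cover}
Countably many left cosets of meager subgroups of $G$ cannot cover the set $\Ic$ of involutions.
\end{lemma}
\begin{proof}
The set $\Ic$ is the conjugacy class of $\mathrm{diag}(1,-1,-1)$, a compact connected analytic manifold. The products of an even number of involutions form a non-central normal subgroup, which must be $G$. By Sard's theorem, for some even $m$ the product map $\Ic^m\to G$ is a submersion at some point. By analyticity it is a submersion on a dense open set, so preimages of meager sets are meager.

Let $H$ be a meager subgroup and $Z=\Ic\cap gH$. For $z,z'\in Z$ we have $zz'=z^{-1}z'\in H$. So the Cartesian power $Z^m$ is mapped into $H$, and is meager. By the Kuratowski--Ulam theorem, a product of non-meager subsets of Polish spaces is non-meager~\cite[Section 8.K]{Kechris}. Hence $Z$ is meager in $\Ic$, and the Baire category theorem applies.
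\end{proof}

We lift the involutions one at a time. Let $G_i$ be the $i$th factor of $G^n$.

\begin{lemma}\label{lem:step}
Let $\Lambda$ be a closed subgroup of $\Af$ such that $S=\pi(\Lambda)$ is a finite subgroup of $G_1\times\dots\times G_{i-1}$, and such that $C=\Lambda\cap\ker\pi$ is large and contains $D$. Then there are an involution $h\in G_i$ and a closed subgroup $\Lambda^+$ such that $\pi(\Lambda^+)=S\times\langle h\rangle$, and $\Lambda^+\cap\ker\pi$ is a large subgroup of $C$ containing $D$.
\end{lemma}
\begin{proof}
By compactness and Zorn's lemma, there is a minimal closed subgroup $E\supseteq\Lambda$ with $\pi(E)=S\times G_i$. Write $E_g=E\cap\pi^{-1}(g)$ and $B=E_1$. The map $\pi:E\to S\times G_i$ is open, since the continuous bijection $E/B\to S\times G_i$ from a compact space to a Hausdorff space is a homeomorphism.

\smallskip
\emph{Step 1: $B=CE'$.} The map $\pi$ factors through $K=E/E'$; in particular $E'\subseteq B$. By Lemma~\ref{lem:split}, $K$ has a closed normal subgroup $K_0$ which the $i$th coordinate of $\pi$ maps isomorphically onto $G_i$. As $K_0$ is connected and $S$ is finite, $\pi(K_0)=G_i$. Let $\widetilde\Lambda$ be the image of $\Lambda$ in $K$. Minimality of $E$ gives $K=\widetilde\Lambda K_0$. If $\lambda\in\widetilde\Lambda$, $\kappa\in K_0$ and $\pi(\lambda\kappa)=1$, then $\pi(\lambda)=\pi(\kappa)=1$, so $\kappa=1$. Thus $B$ and $C$ have the same image in $K$.

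\smallskip
\emph{Step 2: for comeager many $g\in G_i$, every continuous $C$-bi-invariant function $E_g\to\mathbb C$ is constant.} Let $V,W$ be $C$-bi-invariant open subsets of $E$, and let $O\subseteq\pi(V)\cap\pi(W)$ be open and non-empty. Put $V_O=V\cap\pi^{-1}(O)$. By Lemma~\ref{lem:derived}(i) and Step~1,
\[
\overline{V_O}\supseteq V_OCE'=V_OB=E\cap\pi^{-1}(O).
\]
So $V_O$ meets $W$. Hence the open set $\pi(V\cap W)$ is dense in $\pi(V)\cap\pi(W)$, and their difference is nowhere dense. Let $g$ avoid these differences for all $V,W$ in the countable base of Lemma~\ref{lem:products}. Since $E_g$ is closed and $C$-bi-invariant, each of its relatively open $C$-bi-invariant subsets is a union of traces of sets in this base. Any two non-empty such subsets therefore meet, which proves the claim.

\smallskip
\emph{Step 3: the choice of $h$.} Consider the irreducible continuous unitary representations of the compact group $B/B'$, up to equivalence, as representations of $B$. Let $\Rc$ be the set of the non-trivial ones having a unit vector $\xi$ fixed by $C$. It is countable. Indeed, the functions $b\mapsto\langle\rho(b)\xi,\xi\rangle$ attached to distinct $\rho\in\Rc$ are non-zero and orthogonal in $L^2(B/B')$. By Lemma~\ref{lem:products} for the large subgroup $CB'$, they are all measurable for one countably generated $\sigma$-algebra, so they lie in a separable subspace.

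The group $G_i$ acts on the equivalence classes of representations by $(g\rho)(b)=\rho(\eta^{-1}b\eta)$, where $\eta\in E_g$. Suppose that $g$ fixes $\rho\in\Rc$. Choose a unitary $U$ with $\rho(\eta b\eta^{-1})U=U\rho(b)$ for all $b\in B$. Then
\[
b\eta\longmapsto\langle\rho(b)U\xi,\xi\rangle
\]
is a continuous $C$-bi-invariant function on $E_g$. It is not constant, being given by a non-zero matrix coefficient of a non-trivial irreducible representation. By Step~2, the stabilizer of $\rho$ is meager in $G_i$. For $\rho,\rho'\in\Rc$, the set $\{g:g\rho=\rho'\}$ is empty or a left coset of this stabilizer. By Lemma~\ref{lem:cover}, there is an involution $h\in G_i$ with $h\Rc\cap\Rc=\emptyset$.

Fix $\eta\in E_h$ and put $C_2=\eta C\eta^{-1}$, which contains $D$. No non-trivial irreducible representation has both a non-zero $C$-fixed vector and a non-zero $C_2$-fixed vector. So the convolution of the Haar measures of the images of $C$ and $C_2$ in $B/B'$ vanishes in every such representation, and is the Haar measure of $B/B'$. Comparing supports gives $B=CB'C_2$. By Lemma~\ref{lem:disjoint}, $B=CC_2$.

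\smallskip
\emph{Step 4: the group $\Lambda^+$.} Let $\Lambda^+$ be the setwise stabilizer of the pair of left cosets $\{\Lambda,\eta\Lambda\}$, that is,
\[
\Lambda^+=(\Lambda\cap\eta\Lambda\eta^{-1})\cup(\eta\Lambda\cap\Lambda\eta^{-1}).
\]
It is closed, $\pi(\Lambda^+)\subseteq S\times\langle h\rangle$, and $\Lambda^+\cap\ker\pi=C\cap C_2$ is large and contains $D$.

The group $B$ acts transitively on the pairs $(b_1\Lambda,b_2\eta\Lambda)$ with $b_1,b_2\in B$. Indeed, if $b_1^{-1}b_2=cc_2$ with $c\in C$ and $c_2\in C_2$, then $b_1c$ sends $(\Lambda,\eta\Lambda)$ to this pair. Any $a\in E$ with $\pi(a)\in S\times\langle h\rangle$ sends $(\Lambda,\eta\Lambda)$ to such a pair, possibly in the reverse order. So $ba\in\Lambda^+$ for some $b\in B$, and $\pi(\Lambda^+)=S\times\langle h\rangle$.
\end{proof}

It remains to deal with $D$. We do so by choosing the points generically, using a covering argument of Ellis from the theory of weakly mixing extensions (see~\cite{Glasner}).

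\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Fix $x\in J$ with $\theta(x)=1$, and let $A\subseteq\ker\pi$ be its stabilizer in $\Af$. Apply Lemma~\ref{lem:step} for $i=1,\dots,n$, starting with $DA$. We obtain involutions $h_1,\dots,h_n$ and a subgroup $\Lambda$ with $\pi(\Lambda)=\{h^\varepsilon:\varepsilon\in\Zt^n\}$ and $\Lambda\cap\ker\pi\subseteq DA$. Choose $\lambda_\varepsilon\in\Lambda$ with $\pi(\lambda_\varepsilon)=h^\varepsilon$, and put $x_\varepsilon=\lambda_\varepsilon x$. As $D$ is normal,
\begin{equation}\label{eq:shift}
\lambda_\delta(Dx_\varepsilon)=Dx_{\varepsilon+\delta}.
\end{equation}

The set $\{f\in\Sc:fu=f,\ \pi(f)=1\}$ is compact Hausdorff in the topology of $Y^Y$, and $D$ acts on it on the right by homeomorphisms. Let $M$ be a minimal non-empty closed invariant subset, and fix $f\in M$. Each set $Mx_\varepsilon$ is closed in $Y$, has $fDx_\varepsilon$ as a dense subset, and is mapped by $\theta$ to $h^\varepsilon$. By the Baire category theorem, we may choose
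\[
(y_\varepsilon)_\varepsilon\in\prod_\varepsilon Mx_\varepsilon
\]
outside the boundary, relative to this product, of every set defined by a positive formula.

Suppose that $(y_\varepsilon)_\varepsilon$ satisfies $P$. Then $P$ holds on a product of non-empty relatively open sets $O_\varepsilon\subseteq Mx_\varepsilon$. Put $D_\varepsilon=\{d\in D:fdx_\varepsilon\in O_\varepsilon\}$. By minimality, finitely many right translates of the open set $\{f'\in M:f'x_\varepsilon\in O_\varepsilon\}$ cover $M$. Hence finitely many right translates of $D_\varepsilon$ cover $D$. In the topology of $\Af$, the closure of $D_\varepsilon$ thus has non-empty interior in $D$. Since $D'=D$, Lemma~\ref{lem:derived}(i) shows that $D_\varepsilon$ is dense in $D$.

By Lemma~\ref{lem:types}(i), $P$ holds of $(d_\varepsilon x_\varepsilon)_\varepsilon$ whenever $d_\varepsilon\in D_\varepsilon$ for all $\varepsilon$. This condition is closed in each $d_\varepsilon$ separately. Taking closures one coordinate at a time, we see that $P$ holds on $\prod_\varepsilon Dx_\varepsilon$. By the hypothesis on $Q$ and Lemma~\ref{lem:types}(i), so does $Q$. By~\eqref{eq:shift}, $Q$ holds on $\prod_\varepsilon Dx_{\varepsilon+\delta}$. Applying $f$ and taking the closure, $Q$ holds on $\prod_\varepsilon Mx_{\varepsilon+\delta}$, which contains $(y_{\varepsilon+\delta})_\varepsilon$.
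\end{proof}

\section{Main result}\label{sec:main}

No single tree can resist all colorings, since a path through it is a coloring whose infinite homogeneous sets solve it. Finitely many trees suffice, however.

\begin{theorem}\label{thm:main}
For every $k\geq2$ there is a finite family of computable infinite binary trees with the following property. Let $c$ be an arbitrary coloring $\omega\to k$, or a computable coloring $[\omega]^2\to k$. Then there are a tree $T$ in the family and an infinite $c$-homogeneous set which computes no solution to $T$.
\end{theorem}

\begin{corollary}\label{cor:main}
Questions~\ref{q1} and~\ref{q2} have negative answers.
\end{corollary}
\begin{proof}
The second is immediate. For the first, given an infinite binary tree, apply the theorem to one of its paths $c:\omega\to2$. Every $c$-homogeneous set is homogeneous for the tree.
\end{proof}

One tree is enough if solutions may use several colors.

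\begin{theorem}\label{thm:thin}
There are an integer $\ell$ and a computable infinite binary tree $T$ such that every computable finite coloring of $[\omega]^2$ takes at most $\ell$ values on some infinite set computing no solution to $T$. In particular, every computable $c:[\omega]^2\to\omega$ omits a color on such a set.
\end{theorem}

We first define the trees and a fairness property of oracles. We then build solutions relative to a fair oracle, and finally construct a graph for which the empty set is fair. The use of a general scheme of c.e.\ requirements, met once by the instance and invoked later by a forcing argument, comes from Lerman, Solomon and Towsner~\cite{LST}. The priority construction is modelled on the bipartite graphs of~\cite{BPS} and~\cite{PateyGraph}, with translations of $G^n$ replacing the exchange of the two colors.

\subsection{Trees and fairness}

A \emph{box} in $G^r$ is a family of $2^r$ points $(a_{1,\varepsilon_1},\dots,a_{r,\varepsilon_r})$, indexed by $\varepsilon\in\Zt^r$, where each $a_{j,0}^{-1}a_{j,1}$ is an involution. Translates of boxes are boxes.

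\begin{lemma}\label{lem:box}
There are $r\geq1$, $\alpha>0$ and a function $\psi:G^r\to\mathbb R$ which takes a positive and a negative value on every family pointwise within $2\alpha$ of a box. We may take $\psi$ to be a rational polynomial in the real and imaginary parts of the entries.
\end{lemma}
\begin{proof}
The boxes form a compact set. By uniform continuity and the Stone--Weierstrass theorem, it suffices to find a continuous $\psi$ taking both signs on every box.

Take a partition of unity on $G$ by $m$ functions whose supports have diameter less than~2. It assigns continuously to each $a\in G$ a probability measure $\mu_a$ on $m=\{0,\dots,m-1\}$. If $a^{-1}b$ is an involution then $\|a-b\|=2$, so $\mu_a$ and $\mu_b$ have disjoint supports. Choose $\chi:m^r\to[-1,1]$ with independent uniformly distributed values, and put
\[
\widehat\chi(\nu_1,\dots,\nu_r)=\int\chi\,d(\nu_1\otimes\dots\otimes\nu_r),\qquad
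\psi(a_1,\dots,a_r)=\widehat\chi(\mu_{a_1},\dots,\mu_{a_r}).
\]
Let $\beta=m^{-r}/2$. Fix $r$ pairs $(\nu_{j,0},\nu_{j,1})$ of probability measures with disjoint supports. The $2^r$ variables $\widehat\chi(\nu_{1,\varepsilon_1},\dots,\nu_{r,\varepsilon_r})$ are independent and symmetric. Each has density at most $m^r/2$, since the product measure has an atom of mass at least $m^{-r}$. So the probability that all are at most $\beta$, or all are at least $-\beta$, is at most $2(3/4)^{2^r}$.

Let $q=4rm^{r+1}$. At most $(q+1)^{2mr}=2^{O(r^2)}$ choices of the pairs have all their masses in $q^{-1}\mathbb Z$. For large $r$, some $\chi$ therefore gives a value above $\beta$ and a value below $-\beta$ for each of these choices. Any probability measure on $m$ can be rounded to one with masses in $q^{-1}\mathbb Z$, without enlarging its support, at $\ell^1$-distance at most $2m/q=\beta/r$. Rounding all $r$ arguments changes $\widehat\chi$ by at most $\beta$. So $\psi$ takes both signs on every box.
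\end{proof}

Fix $r$, $\alpha$ and $\psi$, and let $n\geq r$. A \emph{link} is a triple $(t,s,\gamma)$ with $t<s$ in $\omega$ and $\gamma\in\Gamma^n$. A function $p$ with values in $G^n$ \emph{satisfies} it if $p(s)=p(t)\gamma$. In Section~\ref{sec:ground} we construct a computable set of links and a function $w:\omega\to\Gamma^n$ satisfying all of them. We view the links as the edges of a graph, and call a set or tuple \emph{connected} if it lies in one component of this graph.

\begin{definition}[The trees]
For an $r$-element set $I\subseteq\{1,\dots,n\}$ and $v\in G^n$, let $v_I\in G^r$ be the projection on the coordinates in $I$. The tree $T_I$ consists of the strings $\sigma$ for which some $p:[0,|\sigma|)\to G^n$ satisfies all the links inside its domain, and $(-1)^{\sigma(t)}\psi(p(t)_I)\geq0$ for all $t<|\sigma|$.
\end{definition}

This tree is computable because the theory of the real field is decidable. It is infinite because $w$ provides a path.

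\begin{definition}[Fairness]
A \emph{pattern} is a function from an interval to $\Gamma^n$. A set $X$ is \emph{fair} if the following holds for every $X$-c.e.\ set $Q$ of patterns and every $g\in\Gamma^n$: if for each $x$ there is an interval $L>x$ with $gw\uh L\in Q$, then there is a connected interval $L$ with $w\uh L\in Q$.
\end{definition}

\subsection{Forcing with a symmetric filter}

Fix a fair set $X$. Let $\Omega$ be the compact space of non-principal ultrafilters on $\omega$.

\subsubsection{Limit positions}

\begin{definition}
A \emph{search} of arity $j\geq1$ is an $X$-c.e.\ set $\Delta$ of pairs $(E,\bar t)$, where $E\subseteq\omega$ is finite and $\bar t\in\omega^j$. The search $\Delta^*$ consists of the pairs in $\Delta$ for which $\bar t$ is connected. Given a filter $\Fc$, let $\Lim(\Delta,\Fc)$ be the set of $\bar v\in(G^n)^j$ such that, for all $R\in\Fc$, all $x$ and all neighborhoods $O$ of $\bar v$, there is $(E,\bar t)\in\Delta$ with $E\subseteq R$, $\bar t>x$ and $w(\bar t)\in O$.
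\end{definition}

One should think of $\bar t$ as outputs of a functional whose oracle has been extended by $E$. The condition $\bar v\in\Lim(\Delta,U_1\cap\dots\cap U_m)$ is closed in $(U_1,\dots,U_m,\bar v)\in\Omega^m\times(G^n)^j$, since any $R,x,O$ witnessing its failure do so on an open set.

\begin{lemma}\label{lem:translate}
For each $g\in\Gamma^n$ there is a map $f_g:\Omega\to\Omega$ such that, for all searches $\Delta$ and all $U_1,\dots,U_m\in\Omega$,
\[
g\Lim\Big(\Delta,\bigcap_iU_i\Big)\subseteq\Lim\Big(\Delta^*,\bigcap_if_g(U_i)\Big).
\]
\end{lemma}
\begin{proof}
An \emph{obstacle} is a quadruple $(\Delta,R,x,O)$, with $R\subseteq\omega$ and $O$ a basic open ball, such that no $(E,\bar t)\in\Delta^*$ has $E\subseteq R$, $\bar t>x$ and $w(\bar t)\in O$. A map $f\in\Omega^\Omega$ \emph{respects} it if, whenever $g\Lim(\Delta,U_1\cap\dots\cap U_m)$ meets $O$, we have $R\notin f(U_i)$ for some $i$. We need a map respecting all obstacles. Each gives a closed condition on $f$, so it suffices to respect finitely many, say $(\Delta_l,R_l,x_l,O_l)$ for $l<q$.

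Put $a(s)=\{l:s\in R_l\}$, and let $V$ be the set of values which $a$ takes infinitely often. Choose $z$ above all the $x_l$ such that $a(s)\in V$ for $s>z$. Let $Q$ consist of the patterns $p:L\to\Gamma^n$ with $L>z$ such that, for every $b:L\to V$, there are $l<q$ and $(E,\bar t)\in\Delta_l$ with
\[
E\subseteq\{s\in L:l\in b(s)\},\qquad \bar t\text{ in }L,\qquad p(\bar t)\in O_l.
\]
The set $Q$ is $X$-c.e.; its definition does not mention the sets $R_l$. Taking $b=a\uh L$ shows that $w\uh L\notin Q$ for every connected $L$. By fairness, there is $x>z$ such that $gw\uh L\notin Q$ for all $L>x$. K\"onig's lemma now gives $b:(x,\infty)\to V$ such that, with $R'_l=\{s:l\in b(s)\}$, no $(E,\bar t)\in\Delta_l$ has $E\subseteq R'_l$, $\bar t>x$ and $gw(\bar t)\in O_l$.

Let $f(U)$ be any non-principal ultrafilter containing the infinite set $a^{-1}(\lim_Ub)$. If $R_l\in f(U_i)$ for all $i$, then $R'_l\in U_i$ for all $i$, so $g\Lim(\Delta_l,\bigcap_iU_i)$ misses $O_l$. Thus $f$ respects the given obstacles.
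\end{proof}

\begin{lemma}\label{lem:ultra}
There are involutions $h_1,\dots,h_n$ and ultrafilters $U_\varepsilon\in\Omega$, for $\varepsilon\in\Zt^n$, with the following property. Let $\Sigma$ be a coset of a subgroup $V\leq\Zt^n$, and put $\Fc_\Sigma=\bigcap_{\varepsilon\in\Sigma}U_\varepsilon$. Then for every search $\Delta$ and every $\delta\in V$,
\[
h^\delta\Lim(\Delta,\Fc_\Sigma)\subseteq\Lim(\Delta^*,\Fc_\Sigma)\subseteq\Lim(\Delta,\Fc_\Sigma).
\]
\end{lemma}
\begin{proof}
The second inclusion holds because $\Delta^*\subseteq\Delta$. Let $Y=\Omega\times G^n$, and let $\theta$ be the second projection. For each search $\Delta$ of arity $j$, each basic closed ball $K\subseteq(G^n)^j$ and each $m\geq1$, let the relation $P_{\Delta,K}$ hold of $((U_0,v_0),\dots,(U_m,v_m))$ if $\Lim(\Delta,U_1\cap\dots\cap U_m)$ meets $v_0K$. These are countably many closed relations.

By Lemma~\ref{lem:translate}, for $g\in\Gamma^n$ the map $(U,v)\mapsto(f_g(U),gv)$ sends $P_{\Delta,K}$ into $P_{\Delta^*,K}\subseteq P_{\Delta,K}$. It is thus an endomorphism. The image of $\pi$ is compact and contains $\Gamma^n$, so the structure is full. Let $y_\varepsilon=(U_\varepsilon,h^\varepsilon)$ be given by Theorem~\ref{thm:sym}.

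If $\bar v\in\Lim(\Delta,\Fc_\Sigma)\cap K$, then $P_{\Delta,K}$ holds of $(y_0,(y_\varepsilon)_{\varepsilon\in\Sigma})$. So $P_{\Delta^*,K}$ holds of $(y_\delta,(y_{\varepsilon+\delta})_{\varepsilon\in\Sigma})$. Since $\Sigma+\delta=\Sigma$, the closed set $\Lim(\Delta^*,\Fc_\Sigma)$ meets $h^\delta K$. As $K$ can be arbitrarily small, this set contains $h^\delta\bar v$.
\end{proof}

\subsubsection{The generic set}

Fix these involutions and ultrafilters. An \emph{$r$-cube} is a coset $\Sigma$ of a subgroup $V\leq\Zt^n$ generated by the characteristic vectors of $r$ disjoint non-empty subsets of $\{1,\dots,n\}$. Let $I(\Sigma)$ be the set of the minima of these subsets. For all $g,v\in G^n$, the family $((gh^\delta v)_{I(\Sigma)})_{\delta\in V}$ is a box.

\begin{lemma}\label{lem:force}
Let $\Sigma$ be an $r$-cube. Every $Z\in\Fc_\Sigma$ has an infinite subset $H$ such that $X\oplus H$ computes no solution to $T_{I(\Sigma)}$.
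\end{lemma}
\begin{proof}
Write $\Fc=\Fc_\Sigma$ and $I=I(\Sigma)$. A \emph{condition} is a pair $(F,R)$ with $F$ finite, $R\in\Fc$ and $R>F$. Its extensions are the conditions $(F\cup E,R')$ with $E,R'\subseteq R$. A set $H$ \emph{satisfies} $(F,R)$ if $F\subseteq H\subseteq F\cup R$. We show that, for each $e$, every condition has an extension such that $W_e^{X\oplus H}$ is finite or not homogeneous for $T_I$ whenever $H$ satisfies it. Starting from $(\emptyset,Z)$, and alternating such extensions with extensions enlarging $F$, we then obtain the desired set.

Partition $G^n$ into finitely many \emph{cells} of diameter less than $\alpha$. A condition $(F,R)$ \emph{excludes} a cell $\kappa$ if the set
\[
\{t:w(t)\in\kappa\text{ and }t\in W_e^{X\oplus(F\cup E)}\text{ for some finite }E\subseteq R\}
\]
is finite. Extensions preserve exclusion, so we may pass to a condition $(F,R)$ none of whose extensions excludes a new cell. Call the remaining cells \emph{live}. If there are none, $W_e^{X\oplus H}$ is finite for every $H$ satisfying $(F,R)$. Suppose that there is one, and consider the searches
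\[
\Delta_j=\{(E,\bar t):E>F,\ \bar t\in(W_e^{X\oplus(F\cup E)})^j\}.
\]

Every point of $\Lim(\Delta_1,\Fc)$ is in the closure of a live cell. Conversely, if $\kappa_1,\dots,\kappa_j$ are live, then $\Lim(\Delta_j,\Fc)$ meets $\overline{\kappa_1}\times\dots\times\overline{\kappa_j}$. Otherwise compactness would give $R'\subseteq R$ in $\Fc$ and $x$ such that no $(E,\bar t)\in\Delta_j$ has $E\subseteq R'$, $\bar t>x$ and $w(\bar t)\in\kappa_1\times\dots\times\kappa_j$. But no extension of $(F,R')$ excludes a live cell, so $j$ successive extensions produce such a pair.

In particular there is $v\in\Lim(\Delta_1,\Fc)$. By Lemma~\ref{lem:ultra}, for each $\delta\in V$ the point $h^\delta v$ is also in $\Lim(\Delta_1,\Fc)$, hence in the closure of a live cell $\kappa_\delta$. So $\Lim(\Delta_{2^r},\Fc)$ meets $\prod_{\delta\in V}\overline{\kappa_\delta}$. By Lemma~\ref{lem:ultra} again, so does $\Lim(\Delta^*_{2^r},\Fc)$. There are therefore a finite $E\subseteq R$ and a connected tuple $(t_\delta)_{\delta\in V}$ in $W_e^{X\oplus(F\cup E)}$ such that each $w(t_\delta)$ is within $2\alpha$ of $h^\delta v$.

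Let $s$ be so large that the $t_\delta$ are joined by links inside $[0,s)$. Let $p$ witness that some $\sigma$ of length at least $s$ belongs to $T_I$. Since $p$ and $w$ both satisfy these links, $p(t_\delta)w(t_\delta)^{-1}$ has a value $g$ independent of $\delta$. So $p(t_\delta)$ is within $2\alpha$ of $gh^\delta v$. By Lemma~\ref{lem:box}, $\psi(p(t_\delta)_I)$ is positive for one $\delta$ and negative for another, and $\sigma$ is not constant on the $t_\delta$. Thus no set containing them is homogeneous for $T_I$. Any extension of $(F,R)$ with first component $F\cup E$ is as required.
\end{proof}

\subsection{Ground construction}\label{sec:ground}

\begin{lemma}\label{lem:ground}
For each $n$ there are a computable set of links and a function $w:\omega\to\Gamma^n$ satisfying them, for which $\emptyset$ is fair.
\end{lemma}
\begin{proof}
List effectively all pairs $(Q_i,g_i)$ of a c.e.\ set of patterns and an element of $\Gamma^n$. Requirement $i$ is the fairness condition for this pair. At the beginning of stage $s$, the links inside $[0,s)$ are decided, and $w$ has current values on $[0,s)$ which satisfy them. The \emph{base} $b_i$ is one more than the last stage at which a requirement $j<i$ acted, or $0$ if there is no such stage.

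Requirement $i<s$ \emph{needs attention} if it has not acted at a stage $\geq b_i$, and $g_iw\uh L$ has been enumerated in $Q_i$ for some interval $L\subseteq[b_i,s)$. The least such $i$, if any, acts. It multiplies $w$ on the left by $g_i$ throughout $[b_i,s)$. Then, using the new values, it adds the links $(t,s,w(t)^{-1})$ for $t\in[b_i,s)$. In all cases we put $w(s)=1$, and no other link with second coordinate $s$ is ever added. The set of links is thus computable.

When $i$ acts, no link joins $[0,b_i)$ to $[b_i,s)$. Indeed, a link created at a stage $\geq b_i$ was created by a requirement whose base was at least $b_i$. So the new values still satisfy all the links.

Suppose that $i$ acts at stage $s$. The requirements $j>i$ have bases above $s$ from then on, and so does $i$ if it ever acts again. Hence only requirements $j<i$ can later change $w$ on $[0,s]$. Each value of $w$ therefore changes finitely often, and the limit satisfies the links. By induction, each requirement acts finitely often and its base stabilizes.

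Assume that, for the limit $w$, there are arbitrarily far intervals $L$ with $g_iw\uh L\in Q_i$. Then $i$ must act after its base has stabilized. This action makes some interval $L$ connected with $w\uh L\in Q_i$, and $w\uh L$ never changes afterwards.
\end{proof}

\subsection{Proofs of the theorems}

Colorings of pairs are reduced to colorings of integers by the usual cohesiveness argument, which preserves fairness.

\begin{lemma}\label{lem:coh}
Suppose that $\emptyset$ is fair. For every computable $c:[\omega]^2\to k$, there is an infinite fair set $X=\{x_0<x_1<\cdots\}$ such that $\lim_jc(x_i,x_j)$ exists for each $i$.
\end{lemma}
\begin{proof}
We use conditions $(F,R)$ as above, but with $R$ infinite and computable. For each $x$, we can shrink $R$ so that $c(x,\cdot)$ is constant on it. Now fix $g\in\Gamma^n$ and an oracle enumeration $Q^{(\cdot)}$ of patterns. The union $\widetilde Q$ of the sets $Q^{F\cup E}$, for finite $E\subseteq R$, is c.e. If $gw\uh L\in\widetilde Q$ for arbitrarily far intervals $L$, then fairness of $\emptyset$ gives $E$ and a connected $L$ with $w\uh L\in Q^{F\cup E}$, and we extend $F$ by $E$. Otherwise the fairness condition for $(Q^X,g)$ is vacuous for all $X$ satisfying $(F,R)$, since $Q^X\subseteq\widetilde Q$. Meeting these countably many requirements while enlarging $F$ gives $X$.
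\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the multidimensional Hales--Jewett theorem~\cite{HJ}, there is $n$ such that every $k$-coloring of $\Zt^n$ is constant on an $r$-cube. Apply Lemma~\ref{lem:ground} with this $n$. Our family consists of the $\binom nr$ trees $T_I$.

Let $X$ be fair and let $d:\omega\to k$ be arbitrary. Take the ultrafilters of Lemma~\ref{lem:ultra} for $X$, and color $\varepsilon$ by $\lim_{U_\varepsilon}d$. Some $r$-cube $\Sigma$ has a constant color $i$, so $d^{-1}(i)\in\Fc_\Sigma$. By Lemma~\ref{lem:force}, there is an infinite $H\subseteq d^{-1}(i)$ such that $X\oplus H$ computes no solution to $T_{I(\Sigma)}$.

For a coloring $c$ of the integers, take $X=\emptyset$ and $d=c$. For a computable coloring $c$ of pairs, take $X$ from Lemma~\ref{lem:coh} and $d(s)=\lim_tc(x_s,x_t)$. By successively choosing elements of $\{x_s:s\in H\}$ joined in color $i$ to all those already chosen, $X\oplus H$ computes an infinite $c$-homogeneous set. This set computes no solution to $T_{I(\Sigma)}$.
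\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Take $n=r$, $\ell=2^r$ and $T=T_{\{1,\dots,r\}}$. Given a computable finite coloring $c$ of pairs, define $X$ and $d$ as above, and let $\Sigma=\Zt^r$. The set $A=\{\lim_{U_\varepsilon}d:\varepsilon\in\Sigma\}$ has at most $\ell$ elements, and $d^{-1}(A)\in\Fc_\Sigma$. Apply Lemma~\ref{lem:force} to $d^{-1}(A)$, and thin out as before so that all pairs have their color in $A$. For a coloring $c:[\omega]^2\to\omega$, apply this to $\min(c,\ell)$.
\end{proof}

Theorem~\ref{thm:thin} concerns a single application of the thin set theorem. We do not claim that $X\oplus H$ is fair, so the argument does not give a separation over $\omega$-models.

\end{document}
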